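\documentclass[11pt,a4paper]{article}
\usepackage[margin=26mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cX}{\mathcal X}
\newcommand{\1}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{An integral test for random multiplicative functions on integers with a large prime factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
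\maketitle

\begin{abstract}
Let $M^>(x)$ be the sum of a Rademacher random multiplicative function over the integers up to $x$ having a prime factor larger than $x^{1/2}$, and let $Q(x)$ be its conditional variance given the signs of the smaller primes. Buraczewski and Iksanov proved a law of the iterated logarithm for $M^>(x)/Q(x)^{1/2}$. We find all monotone upper and lower functions for this ratio. Almost surely, it exceeds a nondecreasing function $\varphi\ge2$ for arbitrarily large $x$ if, and only if, $\int^\infty\varphi(x)\log\varphi(x)\,e^{-\varphi(x)^2/2}\dd x/x=\infty$. The factor $\log\varphi$ is absent from the Kolmogorov--Erd\H os test, which therefore fails in this model. We also locate the running maximum of $M^>(x)^2/Q(x)$ up to an error bounded in probability.
\end{abstract}

\section{Introduction and main results}

Let $f(p)$, with $p$ running over the primes, be independent random signs with $\PP\{f(p)=\pm1\}=1/2$. The \emph{Rademacher random multiplicative function} equals $f(d)=\prod_{p\mid d}f(p)$ at squarefree $d\geq1$ and vanishes elsewhere. Put $M(x):=\sum_{d\le x}f(d)$ and write $P(d)$ for the largest prime factor of $d$, with $P(1)=1$. For $x\ge2$, we study
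$$M^>(x):=\sum_{d\le x,\ P(d)>x^{1/2}}f(d)=\sum_{x^{1/2}<p\le x}f(p)M(x/p)\quad\text{and}\quad Q(x):=\sum_{x^{1/2}<p\le x}M(x/p)^2.$$
Once the signs of the primes up to $x^{1/2}$ are known, $M^>(x)$ is a weighted sum of independent signs with variance $Q(x)>0$. The $j$th iterate of the logarithm is denoted by $\log_j$.

\subsection{A short survey of earlier work}

The model is due to Wintner \cite{Win}. Hal\'asz \cite{Hal} proved an almost sure (a.s.) upper bound which implies
\begin{equation}\label{eq:halasz}
M(x)=O\big(x^{1/2}(\log x)^{1/20}\big)\quad\text{a.s.}
\end{equation}
Much more is now known. By Harper's lower bound \cite{Har23} and the upper bounds of Durkan and Pearce-Crump \cite{DPC} and Verreault \cite{Ver}, the largest fluctuations of $M(x)$ have size $x^{1/2}(\log_2x)^{1/4+o(1)}$. For $M^>$, the upper bound goes back to Mastrostefano \cite{Mas}. Hardy \cite{Hardy} approximated $Q(x)$ by an integral of a random Euler product.

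The work closest to ours is that of Buraczewski and Iksanov \cite{BI}. Their main theorem states that
\begin{equation}\label{eq:BI}
\limsup_{x\to\infty}\frac{\pm M^>(x)}{(2Q(x)\log_2Q(x))^{1/2}}=1\quad\text{a.s.},
\end{equation}
where $\log_2Q(x)\sim\log_2x$. In \cite{BI2} they prove the same law for the full sum, normalized by its own quadratic variation. For the simple random walk, the definitive form of the law of the iterated logarithm (LIL) is the Kolmogorov--Erd\H os test \cite{Erd}: the normalized walk exceeds a nondecreasing function $\varphi$ infinitely often exactly when $\int^\infty\varphi e^{-\varphi^2/2}\dd x/x=\infty$. Our aim is to bring \eqref{eq:BI} to such a form.

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $\varphi:[2,\infty)\to[2,\infty)$ be nondecreasing and put
$$I(\varphi):=\int_2^\infty\varphi(x)\log\varphi(x)\,e^{-\varphi(x)^2/2}\,\frac{\dd x}x.$$
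If $I(\varphi)<\infty$, then a.s.\ $|M^>(x)|\le\varphi(x)Q(x)^{1/2}$ for all sufficiently large $x$. If $I(\varphi)=\infty$, then a.s.\ each of the inequalities $M^>(x)>\varphi(x)Q(x)^{1/2}$ and $M^>(x)<-\varphi(x)Q(x)^{1/2}$ holds for arbitrarily large $x$.
\end{theorem}

Nothing beyond monotonicity is required of $\varphi$. The choice $\varphi^2=c\log_2x$ gives \eqref{eq:BI}. Finer choices give the following.

\begin{corollary}\label{cor:lil}
We have
$$\limsup_{x\to\infty}\frac{M^>(x)^2/Q(x)-2\log_2x-3\log_3x}{\log_4x}=4\quad\text{a.s.}$$
\end{corollary}

\begin{corollary}\label{cor:max}
As $X\to\infty$, the difference
$$\max_{2\le x\le X}\frac{M^>(x)^2}{Q(x)}-\big(2\log_2X+\log_3X+2\log_4X\big)$$
is bounded in probability.
\end{corollary}

For the simple random walk, the constant in Corollary~\ref{cor:lil} is $2$ instead of $4$, and the term $2\log_4X$ in Corollary~\ref{cor:max} is missing \cite{DE}.

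\subsection{Discussion of the proofs}

\paragraph{Notation.}
Put $\F_y:=\sigma(f(p):p\le y)$. A subscript $p-$ refers to the primes smaller than $p$. A family $(e_p)$ is \emph{predictable} if each $e_p$ is $\F_{p-}$-measurable. A function $X$ of finitely many signs has a unique expansion $X=\E X+\sum_pf(p)e_p$ with predictable $e_p$, which we call its \emph{martingale coefficients}. Since $\cosh x\le e^{x^2/2}$, every finite real predictable family satisfies
\begin{equation}\label{eq:super}
\E\Big[\exp\Big(\sum_{p>y}f(p)e_p-\frac12\sum_{p>y}e_p^2\Big)\,\Big|\,\F_y\Big]\le1,\qquad y\ge1.
\end{equation}
Let $y_0:=1$ and $y_k:=\exp(e^k)$ for $k\ge1$. Let $\cP_k$ be the set of primes in $(y_{k-1},y_k]$, and put $\HH_k:=\F_{y_k}$. Throughout,
$$T:=e^n,\qquad\Delta:=(n\log n)^{-1},\qquad\Psi(\phi):=\phi\log\phi\,e^{-\phi^2/2},$$
where $n$ is a positive integer. The function $\Psi$ decreases on $[2,\infty)$. We work in logarithmic time. Put $g(v):=e^{-v/2}M(e^v)$ and
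$$a_p(u):=\frac{g(u-\log p)}{p^{1/2}}\1_{\{\log p>u/2\}},\quad q(u):=\sum_pa_p(u)^2,\quad Z(u):=\frac{\sum_pf(p)a_p(u)}{q(u)^{1/2}}=\frac{M^>(e^u)}{Q(e^u)^{1/2}}.$$
Let $g_y(v):=e^{-v/2}\sum_{d\le e^v,\,P(d)\le y}f(d)$, so that $g_y(v)=g(v)$ for $v\le\log y$. Put
$$G_y(z):=\int g_y(v)e^{-zv}\dd v=\frac{\prod_{p\le y}(1+f(p)p^{-1/2-z})}{1/2+z},\qquad\Pi_y(z):=\prod_{p\le y}(1+p^{-1-z}).$$
Then $\Pi_{y_n}(0)\asymp T$, and Plancherel's theorem gives
\begin{equation}\label{eq:Lambda}
\Lambda_n(h):=\frac1{\Pi_{y_n}(0)}\int g_{y_n}(v)g_{y_n}(v-h)\dd v=\int L_n(t)\cos(th)w(t)\dd t,
\end{equation}
where $L_n(t):=\prod_{p\le y_n}|1+f(p)p^{-1/2-\ii t}|^2/(1+p^{-1})$ and $w(t):=(2\pi)^{-1}(1/4+t^2)^{-1}$.

\paragraph{The origin of the factor $\log\varphi$.}
Heuristically, for $u\asymp T$ the process $Z(u)$ is stationary Gaussian with correlation $\Lambda_n(h)/\Lambda_n(0)$. The measure $L_n(t)\dd t$ is a critical multiplicative chaos \cite{Har20}. A unit interval typically has mass about $n^{-1/2}$, but the masses are heavy-tailed, and $[R,2R]$ has mass about $n^{-1/2}R\log R$. The same logarithm governs sums over short intervals in \cite{HSX}. Hence one minus the correlation is about $h\log(1/h)$, and excursions above a level $\phi$ last for a time $(\phi^2\log\phi)^{-1}$ instead of $\phi^{-2}$. The theory of Pickands \cite{Pic} and of Qualls and Watanabe \cite{QW} then suggests the integral $I(\varphi)$.

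\paragraph{Outline of the proofs.}
{\sc The convergent case} (Section~\ref{sec:upper}) needs a second moment bound for the mass of $[R,2R]$ and a strong lower tail bound for the variance. The interpolation between grid points is quoted from \cite{BI}.

{\sc The divergent case} (Section~\ref{sec:lower}) is a second moment argument. The covariance bounds of \cite{Har23,BI} show that most correlations are $o(1)$. We need them to be $O(1/n)$, with exponential moments. We obtain this by treating a covariance as a martingale in the primes (Section~\ref{sec:cov}).

Several tools in Sections~\ref{sec:prep}--\ref{sec:cov} are borrowed. The change of measure is Harper's \cite{Har20}. Truncation by barriers comes from the theory of branching random walks, see \cite{AS}, and our curved barrier is that of Roberts \cite{Rob}. Lemma~\ref{lem:sieve} combines Gallagher's proof of the large sieve \cite{Gal} with Doob's inequality over a layer of primes, as used in \cite{Ver}. Lower tails are bounded by the convexity method of Talagrand and of Carmona and Hu \cite{CH}. For Fourier decay of Gaussian critical chaos, see \cite{CCFG,Wong}.

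\paragraph{The full sum.}
We use that $Q(x)$ is determined before any of the signs $f(p)$, $p>x^{1/2}$, is revealed. The quadratic variation in \cite{BI2} lacks this property, and we do not prove an integral test for the full sum.

\section{Proof of Theorem~\ref{thm:main} -- the convergent case}\label{sec:upper}

\begin{proposition}\label{prop:upper}
For each $\varepsilon>0$ there is an event $\Omega_\varepsilon$ of probability at least $1-\varepsilon$ such that, for all large $n$ and all $\phi\in[n^{1/2},3n^{1/2}]$,
$$\PP\Big(\Omega_\varepsilon\cap\Big\{\sup_{T\le u\le eT}|Z(u)|>\phi\Big\}\Big)\ll_\varepsilon T\Psi(\phi).$$
\end{proposition}

This implies the first half of Theorem~\ref{thm:main}. Indeed, put $\phi_n:=\min(\varphi(e^T),3n^{1/2})$. If $I(\varphi)<\infty$, then $\sum_ne^n\Psi(\phi_n)<\infty$ by monotonicity, and in particular $\phi_n\ge n^{1/2}$ eventually. Apply the Borel--Cantelli lemma and let $\varepsilon\to0$.

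The proof of the proposition uses three auxiliary results.

\begin{lemma}\label{lem:primes}
For each $B\geq1$, uniformly in $u,u',s_0\in[T/2,3T]$,
$$\E\Big|\sum_{\log p>s_0}\frac{g(u-\log p)g(u'-\log p)}p-\int_{s_0}^\infty g(u-s)g(u'-s)\frac{\dd s}s\Big|\ll_BT^{-B}.$$
\end{lemma}
\begin{proof}
Split $(s_0,3T+1]$ into intervals $J$ of a common length $\eta\asymp T^{-2B}$. By the prime number theorem, $\sum_{\log p\in J}1/p=\int_J\dd s/s+O(e^{-c\sqrt T})\ll\eta/T$. For $s,s'\in J$, orthogonality of the $f(d)$ gives $\E g(u-s)^2\le1$ and
$$\E\big(g(u-s)-g(u-s')\big)^2\ll\epsilon_J(u):=\eta^2+\sum_{d:\ u-\log d\in\overline J}1/d.$$
Here $\sum_J\epsilon_J(u)\ll T$. Freezing the integrand on each $J$ therefore costs in expectation $O\big(\eta T^{-1}\sum_J(\epsilon_J(u)^{1/2}+\epsilon_J(u')^{1/2})\big)=O(\eta^{1/2})$.
\end{proof}

\begin{lemma}\label{lem:lind}
Let $X_i=\sum_pf(p)c_{i,p}$, $1\le i\le N\le T$, be finite sums with deterministic coefficients such that $\sum_pc_{i,p}^2\le1$ and $|c_{i,p}|\le e^{-T/5}$. Let $(X_i^*)$ be centred Gaussian with the same covariances. Then, for all real $x_i$,
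$$\PP\{\max_i(X_i-x_i)>0\}\le\PP\{\max_i(X_i^*-x_i)>-1/T\}+O(e^{-T/6}).$$
The same holds with $\min$ in place of $\max$, and with $X$ and $X^*$ interchanged.
\end{lemma}
\begin{proof}
Apply Lindeberg's replacement method to a product of $N$ smooth step functions of width $1/T$. The error is $O\big(T^3\sum_p(\sum_i|c_{i,p}|)^3\big)=O(T^6e^{-T/5})$.
\end{proof}

The third result is proved in Sections~\ref{sec:prep} and~\ref{sec:mass}. Put
$$W_n:=\frac{n^{1/2}}T\int_0^Tg(v)^2\dd v,\qquad Y_n:=n^{3/2}\sup_{0<h\le\Delta}\frac{\Lambda_{n+1}(0)-\Lambda_{n+1}(h)}{(h/\Delta)^{3/4}}.$$

\begin{proposition}\label{prop:mass}
{\rm(a)} $\PP\{n^{1/2}\Lambda_n(0)>\lambda\}\ll\lambda^{-1/2}$ for $\lambda\ge1$.

{\rm(b)} For each $B\geq1$, $\PP\{W_n\le\eta\}\ll_B\eta^B$ for $n^{-4}\le\eta\le1$.

{\rm(c)} For each $\varepsilon>0$ there is an event $\Omega'$ of probability at least $1-\varepsilon$, not depending on $n$, with $\E[Y_n^2\1_{\Omega'}]\ll_\varepsilon1$.
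\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
{\sc Step 1.} Proposition~2.6 of \cite{BI}, with $\alpha=1/5$, provides a deterministic set $\mathcal U$, having $O(u^{1/5})$ points in $[u,u+1]$, with the following property. Almost surely, for each large $u$ there is $u'\in\mathcal U\cap[u-1,u]$ such that
\begin{equation}\label{eq:interp}
|M^>(e^u)-M^>(e^{u'})|+|Q(e^u)^{1/2}-Q(e^{u'})^{1/2}|\le3e^{u/2}u^{-1/60}.
\end{equation}
For an integer $l\in[T,3T]$ and $u\in\mathcal U_l:=\mathcal U\cap[l-2,l]$, let $\mathbf a(u)$ be the vector $(a_p(u))_{\log p>l/2}$. It is $\F_{e^{l/2}}$-measurable. Put $\mathbf c(u):=\mathbf a(u)/\|\mathbf a(u)\|_2$ and
$$E_l:=\Big\{\max_{u\in\mathcal U_l}\Big|\sum_{\log p>l/2}f(p)c_p(u)\Big|>\phi-1/\phi\Big\}.$$
Almost surely, for all large $n$, all such $l$ and all $u,u'\in\mathcal U_l$,
\begin{gather}
\sup_{v\le3T}|g(v)|\le T^{1/10},\qquad W_{n-1}\ge\frac1n,\qquad\Big|\sum_{\log p\le l/2}f(p)a_p(u)\Big|\le T^{-1/4},\label{eq:as1}\\
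\|\mathbf a(u)\|_2^2\gg n^{-1/2}W_{n-1},\qquad\|\mathbf a(u)-\mathbf a(u')\|_2^2\ll\Lambda_{n+1}(0)-\Lambda_{n+1}(u-u')+T^{-2},\label{eq:as2}
\end{gather}
with absolute constants. The first bound in \eqref{eq:as1} follows from \eqref{eq:halasz}. The others follow by the Borel--Cantelli lemma. For $W_{n-1}$ use Proposition~\ref{prop:mass}(b). For the sum in \eqref{eq:as1} use \eqref{eq:super}: its coefficients are predictable, and their squares add up to $O(T^{-4/5})$ by the first bound. For \eqref{eq:as2} use Lemma~\ref{lem:primes} and \eqref{eq:Lambda}, noting that $e^{n-1}\le u-l/2\le e^{n+1}$. When \eqref{eq:interp}--\eqref{eq:as2} hold and $n$ is large, $\sup_{T\le u\le eT}|Z(u)|>\phi$ forces one of the events $E_l$.

{\sc Step 2.} Put $H_n:=1+(Y_n/W_{n-1})^{4/3}$. We claim that \eqref{eq:as1} and \eqref{eq:as2} imply
\begin{equation}\label{eq:pick}
\PP(E_l\mid\F_{e^{l/2}})\ll H_n\Psi(\phi).
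\end{equation}
Cover $[l-2,l]$ by $O(H_n/\Delta)$ intervals of length $\Delta/H_n$. For grid points $u,u'$ in one of them,
$$\phi^2\|\mathbf c(u)-\mathbf c(u')\|_2^2\ll(H_n|u-u'|/\Delta)^{3/4}+T^{-1}.$$
Let $X^*(u)$ be the Gaussian process with the coefficients $\mathbf c(u)$, and fix a grid point $u_0$ in this interval. Write $X^*(u)=\rho(u)X^*(u_0)+X^\perp(u)$, where $|\rho(u)|\le1$ and $X^\perp$ is independent of $X^*(u_0)$. The increments of $X^\perp$ have no larger variances than those of $X^*$, and there are at most $T$ grid points. By Dudley's entropy bound and Gaussian concentration, $S:=\phi\max_u|X^\perp(u)|$ satisfies $\E e^{2S}\ll1$. Hence
$$\PP\{\max_u|X^*(u)|>\phi-2/\phi\}\le\PP\{|X^*(u_0)|>\phi-(S+2)/\phi\}\ll\phi^{-1}e^{-\phi^2/2}\,\E e^{2S}.$$
Since $1/\Delta\asymp\phi^2\log\phi$, summation over the intervals and Lemma~\ref{lem:lind} give \eqref{eq:pick}.

{\sc Step 3.} Choose an event $\Omega'$ of probability at least $1-\varepsilon/3$ which satisfies Proposition~\ref{prop:mass}(c) and on which \eqref{eq:interp}--\eqref{eq:as2} hold from a deterministic point on. By H\"older's inequality and Proposition~\ref{prop:mass}(b),
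$$\E[H_n\1_{\Omega'}]\le1+\E[Y_n^2\1_{\Omega'}]^{2/3}\,\E[W_{n-1}^{-4};\,W_{n-1}\ge1/n]^{1/3}\ll_\varepsilon1.$$
Put $\Omega_\varepsilon:=\Omega'\cap\{\inf_y\PP(\Omega'\mid\F_y)\ge1/2\}$. Doob's inequality gives $\PP(\Omega_\varepsilon)\ge1-\varepsilon$, and
$$\PP(\Omega_\varepsilon\cap E_l)\le2\E[\1_{E_l}\PP(\Omega'\mid\F_{e^{l/2}})]=2\E[\1_{\Omega'}\PP(E_l\mid\F_{e^{l/2}})]\ll_\varepsilon\Psi(\phi).$$
It remains to sum over $l$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} -- the divergent case}\label{sec:lower}

\subsection{The strategy}

We count exceedances on the grid $\cX_n:=(2T+\Delta\mathbb Z)\cap[2T,3T]$.

\begin{proposition}\label{prop:lower}
For each $\varepsilon>0$ there is $c>0$ with the following property. If $n$ is large, $\phi\ge2$ and $n^{-2}\le T\Psi(\phi)\le1$, then with probability at least $1-\varepsilon$
\begin{equation}\label{eq:lower}
\PP\Big\{\max_{u\in\cX_n}Z(u)>\phi\,\Big|\,\HH_n\Big\}\ge cT\Psi(\phi).
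\end{equation}
The same is true for $-Z$.
\end{proposition}

This implies the second half of Theorem~\ref{thm:main}. Let $\phi_n$ be the least number not smaller than $\varphi(e^{3T})$ for which $\pi_n:=T\Psi(\phi_n)\le1$. If $I(\varphi)=\infty$, then $\sum\pi_n=\infty$. The series still diverges when restricted to those $n$ of a suitable parity for which $\pi_n\ge n^{-2}$, and we keep only these $n$.

Let $E_n$ be the event \eqref{eq:lower} with $\phi=\phi_n$. If $\sum\pi_n\1_{E_n}$ were bounded on an event $S$ with $\PP(S)>\varepsilon$, then $\sum\pi_n\PP(E_n\cap S)$ would converge, which is impossible. So the conditional probabilities in \eqref{eq:lower} have an infinite sum with probability at least $1-\varepsilon$, hence a.s. The maximum in \eqref{eq:lower} is $\HH_{n+2}$-measurable, and L\'evy's conditional Borel--Cantelli lemma finishes the argument.

\subsection{Auxiliary results}

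The next three propositions are proved in Sections~\ref{sec:mass} and~\ref{sec:cov}. The first two describe $\Lambda_n(h)$ below and above $h_*:=\exp(2n^{1/10})$.

\begin{proposition}\label{prop:short}
There is $c>0$ such that, with probability tending to one,
\begin{equation}\label{eq:short}
n^{3/2}\big(\Lambda_n(0)-\Lambda_n(j\Delta)\big)\ge c\min(j,n^{1/3})\quad\text{for all integers }1\le j\le h_*/\Delta.
\end{equation}
\end{proposition}

\begin{proposition}\label{prop:long}
For each $\varepsilon>0$ and all large $n$ there is an event $\mathcal C_n\in\HH_n$ of probability at least $1-\varepsilon$ such that, for every $\lambda>0$,
$$\E\big[\1_{\mathcal C_n}\exp(\lambda n^{3/2}|\Lambda_n(h)|)\big]\ll_{\varepsilon,\lambda}(T/h)^{1/2},\qquad h_*\le h\le T.$$
\end{proposition}

The third compares $\Lambda_n$ with the actual covariances. For points $u'=u-h\le u$ of $\cX_n$, put
$$\kappa:=\frac{6\log2}{\pi^2},\qquad\omega(v):=\frac{\1_{[0,u/2)}(v)}{u-v},\qquad D=D(u,h):=\int g(v)g(v-h)\omega(v)\dd v-\kappa\Lambda_n(h).$$
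The variable $D$ is $\F_{e^{u/2}}$-measurable. Let $d_p$ be its martingale coefficients.

\begin{proposition}\label{prop:comp}
We have $\E D\ll1/T$. For each $\varepsilon>0$ there is $K$ such that, for large $n$, with probability at least $1-\varepsilon$, all pairs $u'\le u$ in $\cX_n$ satisfy
\begin{equation}\label{eq:comp}
\sum_pd_p^2\le Kn^{-3}\quad\text{and}\quad\Big|\sum_pd_pa_p(u')\Big|\le Kn^{-9/4}.
\end{equation}
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:lower}}

Implicit constants may now depend on $\varepsilon$. We have $\phi^2\sim2n$. With $\varpi:=\phi^{-1}e^{-\phi^2/2}$, this gives $|\cX_n|\varpi\asymp T\Psi(\phi)\le1$.

{\sc Step 1.} For $u\in\cX_n$, let $\cB_u$ be the event that $\mathcal C_n$ and \eqref{eq:short} hold, that
$$\sup_{v\le u/2}|g(v)|\le T,\qquad K^{-1}\le n^{1/2}\Lambda_n(0)\le K,\qquad|q(u)-\kappa\Lambda_n(0)|\le Kn^{-3/2},$$
and that every $u'=u-h<u$ in $\cX_n$ satisfies \eqref{eq:comp} and
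$$\Big|\sum_pa_p(u)a_p(u')-\kappa\Lambda_n(h)-D(u,h)\Big|\le\frac1T,\qquad\sum_{\log p>u/2}a_p(u')^2\ge\frac1{Kn^{1/2}}.$$
Then $\cB_u\in\F_{e^{u/2}}$. If $K=K(\varepsilon)$ is large, then $\PP(\cB_u)\ge1-2\varepsilon$ for all large $n$ and all $u$. This follows from \eqref{eq:halasz}, Lemma~\ref{lem:primes}, Proposition~\ref{prop:mass}(a),(b) and Propositions~\ref{prop:short}--\ref{prop:comp}. For the bound on $q(u)$, apply \eqref{eq:super} to $D(u,0)$. For the last bound, note that $u'-u/2\ge T/2$.

Put $A_u:=\cB_u\cap\{Z(u)>\phi\}$ and $N:=\sum_{u\in\cX_n}\1_{A_u}$. Lemma~\ref{lem:lind} gives $\PP(A_u\mid\F_{e^{u/2}})\asymp\varpi\1_{\cB_u}$. By Markov's inequality,
\begin{equation}\label{eq:first}
\E[N\mid\HH_n]\gg T\Psi(\phi)\quad\text{with probability at least }1-4\varepsilon.
\end{equation}

{\sc Step 2.} Fix $u'=u-h<u$ and a deterministic $\theta\in[\phi/2,\phi]$. Put $\cB:=\cB_u\cap\cB_{u'}$. The coefficients $c_p:=a_p(u')q(u')^{-1/2}$ are predictable and vanish for $p\le y_n$. Define
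$$\nu:=\sum_{\log p>u/2}c_p^2,\qquad\rho:=\sum_p\frac{c_pa_p(u)}{q(u)^{1/2}},\qquad\mathcal E:=\exp\Big(\theta\sum_{\log p\le u/2}f(p)c_p-\frac{\theta^2(1-\nu)}2\Big).$$
On $\cB$ we have $\nu\gg1$ and
\begin{equation}\label{eq:rho}
\phi^2\,|\rho-\Lambda_n(h)/\Lambda_n(0)|\ll1+n^{3/2}|D|.
\end{equation}
Given $\F_{e^{u/2}}$, the pair $(Z(u'),Z(u))$ has variances $\nu$ and $1$ and covariance $\rho$. Replace it by a Gaussian pair $(Z_1,Z_2)$ with the same means, using Lemma~\ref{lem:lind}, and tilt the law by $e^{\theta(Z_1+Z_2)}$. Under the tilted law, $Z_2$ has a bounded density and the pair has a density at most $(\nu-\rho^2)^{-1/2}$. Integrating $e^{-\theta(Z_1+Z_2)}$ over $\{Z_1,Z_2>\phi-1/T\}$, we obtain
\begin{equation}\label{eq:two}
\PP(A_u\cap A_{u'}\mid\F_{e^{u/2}})\ll\1_\cB\,\mathcal E\,e^{\theta^2(1+\rho)-2\theta\phi}\min\Big(\frac1\phi,\frac1{\phi^2(\nu-\rho^2)^{1/2}}\Big)+e^{-T/6}.
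\end{equation}

The factor $\mathcal E$ is not independent of $\rho$. We remove it by showing that, for each $\lambda>0$ and each $\HH_n$-measurable $X\ge0$,
\begin{equation}\label{eq:tilt}
\E\big[\1_\cB\,X\,\mathcal E\exp(\lambda n^{3/2}|D|)\big]\ll_\lambda(\E X^2)^{1/2}.
\end{equation}
Apply \eqref{eq:super} with $y=y_n$ and $e_p=\theta c_p\1_{\{\log p\le u/2\}}\pm\lambda n^{3/2}d_p$. On $\cB$, \eqref{eq:comp} gives $\sum_{p>y_n}e_p^2=\theta^2(1-\nu)+O_\lambda(1)$, because the cross term is $O_\lambda(n^{1/2}n^{3/2}n^{1/4}n^{-9/4})$. Thus the left-hand side of \eqref{eq:tilt} is
$$\ll_\lambda\E\Big[X\exp\big(\lambda n^{3/2}|\E[D\mid\HH_n]|\big);\ \sum_{p\le y_n}d_p^2\le Kn^{-3}\Big].$$
The Cauchy--Schwarz inequality, the bound $\E D\ll1/T$ and \eqref{eq:super} with $y=1$ now prove \eqref{eq:tilt}.

{\sc Step 3.} Suppose first that $h=j\Delta\le h_*$. On $\cB$ we have $\Lambda_n(h)/\Lambda_n(0)\le r:=1-c'\min(j,n^{1/3})/n$ with a constant $c'>0$. Take $\theta=\phi/(1+r)$. Since $1/(1+r)\ge1/2+(1-r)/4$, formulas \eqref{eq:rho}--\eqref{eq:tilt} give
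$$\PP(A_u\cap A_{u'})\ll\varpi\exp\big(-c'\min(j,n^{1/3})/4\big).$$
These bounds add up to $O(\varpi)$ over $j\le h_*/\Delta$.

If $h>h_*$, take $\theta=\phi$. Either $\nu-\rho^2\ge\nu/2$ or $|\rho|\gg1$. In both cases the minimum in \eqref{eq:two} is $O(\phi^{-2}e^{\phi^2|\rho|})$. Therefore \eqref{eq:rho}, \eqref{eq:tilt} and Proposition~\ref{prop:long} give $\PP(A_u\cap A_{u'})\ll\varpi^2(T/h)^{1/4}$. These bounds add up to $O(|\cX_n|\varpi^2)=O(\varpi)$.

Consequently $\E N^2\ll T\Psi(\phi)$, and $\E[N^2\mid\HH_n]\ll T\Psi(\phi)$ with probability at least $1-\varepsilon$. Together with \eqref{eq:first} and the conditional Cauchy--Schwarz inequality, this proves \eqref{eq:lower} with $5\varepsilon$ in place of $\varepsilon$. Changing the signs of all the $a_p$ gives the result for $-Z$.\qed

\section{Proof of Corollaries~\ref{cor:lil} and~\ref{cor:max}}

If $\varphi^2=2\log_2x+3\log_3x+c\log_4x$ for large $x$, then $\Psi(\varphi(x))\asymp(\log x\log_2x)^{-1}(\log_3x)^{1-c/2}$. So $I(\varphi)<\infty$ exactly when $c>4$, and Corollary~\ref{cor:lil} follows.

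Write $B(X)$ for the centring in Corollary~\ref{cor:max} and put $N:=\lfloor\log_2X\rfloor$. If $\phi^2=B(X)+A$ with $A$ fixed, then $e^N\Psi(\phi)\asymp e^{-A/2}$ for large $X$. Sum Proposition~\ref{prop:upper} over $N/2\le n\le N$, and use Corollary~\ref{cor:lil} for $u\le e^{N/2+1}$. This shows that the maximum exceeds $B(X)+A$ with probability at most $\varepsilon+O_\varepsilon(e^{-A/2})+o(1)$.

Conversely, fix $J$ and apply Proposition~\ref{prop:lower} to $n=N-2,N-4,\dots,N-2J$ with $e^n\Psi(\phi_n)=1$. Then $\phi_n^2\ge B(X)-O(J)$. With probability at least $1-2\varepsilon$, the conditional probabilities in \eqref{eq:lower} add up to at least $cJ/2$. Hence the probability that none of the $J$ exceedances occurs is at most $2\varepsilon+e^{-cJ/2}$.\qed

\section{Preparation for the proofs of the auxiliary propositions}\label{sec:prep}

\subsection{A change of measure and ballot estimates}

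We need Euler products slightly off the critical line. Put $\delta_k:=e^{-k-5}$ and let $|\sigma|\le\delta_n$. For $0\le k\le n$, define
$$r_p:=\frac{2p^{-1/2-\sigma}}{1+p^{-1-2\sigma}},\quad\alpha_p:=r_p\cos(t\log p),\quad L_k(t):=\prod_{p\le y_k}(1+f(p)\alpha_p),\quad V_k(t):=k-\log L_k(t).$$
For $\sigma=0$ this agrees with \eqref{eq:Lambda}. All estimates of this section are uniform in $\sigma$. By Mertens' theorem, for each real $s$ and $i\le k$,
\begin{equation}\label{eq:mom}
|G_{y_k}(\sigma+\ii t)|^2\asymp e^kL_k(t)w(t),\qquad\E(L_k/L_i)^s\le e^{C_s(k-i)}.
\end{equation}
Let $\PP_t$ be the probability measure with density $L_n(t)$, and let $\E_t$ be its expectation. Under $\PP_t$ the signs are independent, and $\E_tf(p)=\alpha_p$ for $p\le y_n$. For $t\ne0$ put
$$k_0=k_0(t):=\big\lceil3\log_2(|t|+10)+2\log^+(1/|t|)\big\rceil.$$
Call a barrier $(b_i)_{0\le i\le n}$ \emph{admissible} if $0\le b_k-b_i\le2\log(1+k-i)$ for $i\le k$. Put $\cS_{m,k}:=\{V_i(t)\ge b_i\text{ for }m\le i\le k\}$ and $x_m:=1+|V_m(t)-b_m|$.

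\begin{lemma}\label{lem:ballot}
For an admissible barrier, $k_0\le m\le k\le n$ and $z\ge1$,
\begin{align}
\PP_t(\cS_{m,k}\mid\HH_m)&\ll x_m(k-m+1)^{-1/2},\label{eq:surv}\\
\PP_t(\cS_{m,k},\,V_k\le b_k+z\mid\HH_m)&\ll x_mz^2(k-m+1)^{-3/2}.\label{eq:ballot}
\end{align}
For $m<k_0$ both bounds hold with an extra factor $k_0^3$. If $k_0\le m\le n/2$, $x\le n^{1/2}$, and $m$ and $x$ exceed an absolute constant, then
\begin{equation}\label{eq:survlow}
\PP_t\{V_{m+i}-V_m\ge4\log i-x\text{ for }1\le i\le n-m\}\gg xn^{-1/2}.
\end{equation}
\end{lemma}
\begin{proof}
We use Probability Result~1 of \cite{Har20}. It says that if $(S_i)$ has independent centred Gaussian steps with variances in $[1/20,20]$ and $|\beta(i)|\le10\log i$, then, for large $x$ and $N$,
\begin{equation}\label{eq:harper}
\PP\{S_i\le x+\beta(i)\text{ for }1\le i\le N\}\asymp\min(1,xN^{-1/2}).
\end{equation}
Under $\PP_t$, the variable $\log(1+f(p)\alpha_p)$ has mean $\alpha_p^2/2+O(p^{-2})$ and variance $\alpha_p^2+O(p^{-2})$. So the independent steps $V_i-V_{i-1}$ have bounded second moments. Put $v_i:=2\int_{e^{i-1}}^{e^i}e^{-2\sigma s}\dd s/s$. Then $v_i\in[1,3]$ and $\sum_{i\le n}|1-v_i/2|\le1$. For $i\ge k_0$, the prime number theorem and integration by parts give
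$$\sum_{p\in\cP_i}\alpha_p^2=v_i+O\big(e^{-i}/|t|+(1+|t|)\exp(-ce^{i/2})\big)=v_i+O(e^{-i/2}).$$
By Esseen's $L^1$ form of the Berry--Esseen theorem, we can couple the steps, independently for different $i\ge k_0$, with centred Gaussians $N_i$ of variance $v_i$ so that
\begin{equation}\label{eq:couple}
\E_t|V_i-V_{i-1}-(1-v_i/2)-N_i|\ll e^{-i/2}.
\end{equation}
Call $i$ \emph{bad} if this difference exceeds $i^{-2}$ in modulus. This has probability $O(i^2e^{-i/2})$. Over a stretch without bad indices, the increments of the two walks differ by at most $3$.

To prove \eqref{eq:surv}, decompose according to the last bad index $i\in(m,k]$ and apply \eqref{eq:harper} to the Gaussian steps after $i$. The case with no bad index contributes $O(x_m(k-m+1)^{-1/2})$. By the Cauchy--Schwarz inequality, the other cases contribute
$$\ll\sum_{m<i\le k}\frac{\E_t[x_m+|V_i-V_m|;\ i\text{ bad}\mid\HH_m]}{(k-i+1)^{1/2}}\ll\frac{e^{-m/6}x_m}{(k-m+1)^{1/2}}.$$
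For \eqref{eq:survlow}, note that the Gaussian walk stays above $4\log i-x+3$ with probability $\gg xn^{-1/2}$. The computation just made, applied to the Gaussian walk, shows that it does so in the presence of a bad index with probability $O(e^{-m/6}xn^{-1/2})$.

For \eqref{eq:ballot}, we may assume that $k-m$ is large. Confine $V_k$ to one of $O(z)$ unit intervals and split $(m,k]$ into three nearly equal parts. The last two contain a bad index with probability $O(1/(k-m))$. The first part is handled by \eqref{eq:surv}. On the last part the reversed walk satisfies $V_{k-i}-V_k\ge-z-2\log(1+i)$, which has probability $O(z(k-m)^{-1/2})$ by \eqref{eq:harper}. Given these two parts, the middle increment must lie in a prescribed unit interval, which has probability $O((k-m)^{-1/2})$.

Finally, let $m<k_0$. The claims are trivial for $k\le2k_0$. Otherwise condition on $\HH_{k_0}$ and use $\E_t[x_{k_0}\mid\HH_m]\ll x_m+k_0$.
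\end{proof}

It follows that, for an admissible barrier and a fixed $c>0$,
\begin{equation}\label{eq:green}
\E_t[e^{c(b_k-V_k)};\cS_{0,k}]\ll\frac{k_0^3(1+|b_0|)}{(k+1)^{3/2}},\qquad\sum_{k=0}^n\E_t[e^{c(b_k-V_k)};\cS_{0,k}]\ll k_0^3.
\end{equation}
The first bound comes from \eqref{eq:ballot} with $m=0$. For the second, apply \eqref{eq:ballot} from the first $m$ at which $\cS_{0,m}\cap\{V_m\le b_m+z\}$ occurs. This shows that the expected number of such indices is $O(k_0^3z^3)$.

\subsection{Barriers for the partial Euler products}

We write $V_k'$ for the derivative in $t$.

\begin{lemma}\label{lem:der}
Let $1\le s\le2$ and let $\cG_i\in\HH_i$ be decreasing events. For $1\le k\le n$ and each $t$,
$$\E\big[\1_{\cG_{k-1}}L_k^s(1+e^{-k}|V_k'|)\big]\ll\sum_{0\le i<k}e^{-10(k-i)}\,\E[\1_{\cG_i}L_i^s].$$
\end{lemma}
\begin{proof}
We have $V_k'=\sum_{i=1}^ke^i\zeta_i$ with $\zeta_i:=e^{-i}\sum_{p\in\cP_i}f(p)r_p\log p\,\sin(t\log p)/(1+f(p)\alpha_p)$. The summands of $\zeta_i$ are independent and bounded, and its mean and variance are $O(1)$. So each moment of $\zeta_i$ is $O(1)$. For $r\ge1$,
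$$1+e^{-k}|V_k'|\ll_r\sum_{i=1}^ke^{-r(k-i)/2}(1+|\zeta_i|)^r.$$
By \eqref{eq:mom} and the Cauchy--Schwarz inequality, $\E[L_k^s(1+|\zeta_i|)^r\mid\HH_{i-1}]\ll_re^{C(k-i)}L_{i-1}^s$, where $C$ does not depend on $r$. Take $r$ large.
\end{proof}

\begin{lemma}\label{lem:barrier}
Let $K\ge2$.

{\rm(a)} Let $\sigma=0$ and $\ell_R:=\log(KR(\log R)^{3/2})$. With probability $1-O(1/K)$, we have $\sum_{k\ge0}e^{-2(V_k(t)+\ell_R)}\le2$ for all $R\in\{2,4,8,\dots\}$ and $t\in[R,2R]$.

{\rm(b)} Put
$$\beta_k(t):=\frac32\log\frac{n+1}{n+1-k}-\frac32\log(2+\lfloor|t|\rfloor)-\log K,$$
and let $\cG_k$ be the event that $V_i(t)\ge\beta_i(t)$ for all $i\le k$ and all real $t$. Then $\PP(\cG_n^c)\ll K^{-1}\log K$ and, for $1\le k\le n$,
\begin{equation}\label{eq:three}
\E\Big[\1_{\cG_{k-1}}\int L_ke^{-V_k/2}(1+e^{-k}|V_k'|)\,w\dd t\Big]\ll K\Big(\frac{n+1-k}n\Big)^{9/4}.
\end{equation}
\end{lemma}
\begin{proof}
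Let $J$ be an interval of length at least one and let $(b_i)$ be admissible with $b_0\le0$. We claim that
\begin{equation}\label{eq:cross}
\PP\Big\{\sum_{k=1}^n\sup_Je^{2(b_k-V_k)}>1\Big\}\ll\sum_{k<n}e^{b_k}\int_J\E_t[e^{b_k-V_k};\cS_{0,k}]\dd t.
\end{equation}
Indeed, consider the first partial sum exceeding one. This shows that the $k$th term on the left may be restricted to the event that $\cS_{0,k-1}$ holds for all $t\in J$. Now use Markov's inequality, the bound $\sup_JL_k^2\le\int_JL_k^2(1+2|V_k'|)\dd t$, Lemma~\ref{lem:der} with $s=2$, and $L_i^2=L_ie^{i-V_i}$.

For $J=[R,2R]$ and $b_k=-\ell_R$, the second part of \eqref{eq:green} bounds \eqref{eq:cross} by $O(Re^{-\ell_R}k_0(2R)^3)$, uniformly in $n$. Summing over $R$ proves (a).

For (b), sum \eqref{eq:cross} over unit intervals and use the first part of \eqref{eq:green}. We get
$$\PP(\cG_n^c)\ll\sum_{k<n}\Big(\frac{n+1}{(k+1)(n+1-k)}\Big)^{3/2}\int k_0^3(1+|\beta_0|)e^{\beta_0}\dd t\ll\frac{\log K}K.$$
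Since $(i+1)(n+1-i)\ge n+1$, the same part of \eqref{eq:green} gives
$$\E\Big[\1_{\cG_i}\int L_ie^{-V_i/2}w\dd t\Big]\ll\int\frac{k_0^3(1+|\beta_0|)e^{-\beta_i/2}}{(i+1)^{3/2}}\,w\dd t\ll K\Big(\frac{n+1-i}n\Big)^{9/4}.$$
Lemma~\ref{lem:der} with $s=3/2$ turns this into \eqref{eq:three}.
\end{proof}

By Lemma~\ref{lem:ballot}, $\E[\1_{\cG_n}\Lambda_n(0)]\ll n^{-1/2}\log K$. Markov's inequality with $K=2\lambda$ proves Proposition~\ref{prop:mass}(a). Similarly, \eqref{eq:mom} gives $\|G_{y_n}(\sigma+\ii\cdot)\|_3^3\ll e^{2n}\int L_ne^{-V_n/2}w\dd t$. Hence \eqref{eq:three} with $k=n$ and $K=2\lambda^2$ yields
\begin{equation}\label{eq:L3}
\PP\big\{\|G_{y_n}(\sigma+\ii\cdot)\|_3>\lambda e^{2n/3}n^{-3/4}\big\}\ll1/\lambda,\qquad\lambda\ge1.
\end{equation}

\subsection{Two bounds for quadratic variations}

\begin{lemma}\label{lem:sieve}
Let $\Xi$ be an $\HH_k$-measurable function with $(1+|t|)\Xi\in L^2(\mathbb R)$. Put $\widehat\Xi_y(r):=\int\E[\Xi(t)\mid\F_y]e^{\ii tr}\dd t$ and $N_i^2:=\E[\int t^{2i}|\Xi|^2\dd t\mid\HH_{k-1}]$ for $i=0,1$. Then
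$$\E\Big[\sup_{h\in\mathbb R}\sum_{p\in\cP_k}\frac1p\max_{y_{k-1}\le y\le y_k}|\widehat\Xi_y(h\pm\log p)|^2\,\Big|\,\HH_{k-1}\Big]\ll e^{-k}\big(N_0^2+y_{k-1}^{-1/2}N_0N_1\big).$$
\end{lemma}
\begin{proof}
Split $\mathbb R$ into intervals $J$ of length $\eta:=y_{k-1}^{-1/2}$. By the Brun--Titchmarsh inequality, the primes $p\in\cP_k$ with $h\pm\log p\in J$ have reciprocal sum $O(\eta e^{-k})$. So the supremum is $O(e^{-k}\sum_J\eta\max_y\sup_J|\widehat\Xi_y|^2)$. Each $\sup_J|\widehat\Xi_y|$ is a submartingale in $y$, and Doob's $L^2$ inequality reduces us to $y=y_k$. Conclude with $\eta\sup_J|H|^2\le\int_J(|H|^2+2\eta|HH'|)$ and Plancherel's theorem.
\end{proof}

Fix a smooth function $\vartheta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Let $m\le n$ and let $b_0\le\dots\le b_n$, where the value $-\infty$ is allowed for $i<m$. Let $\psi$ be a bounded real $\HH_m$-measurable function vanishing unless $k_0(t)\le m$. Define
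\begin{equation}\label{eq:X}
\Phi(t):=L_n(t)\,\vartheta\Big(\sum_{i=0}^ne^{2(b_i-V_i(t))}\Big),\qquad X(h):=\int\Phi(t)\psi(t)\cos(th)\dd t.
\end{equation}
Let $\xi_p(h)$ be the martingale coefficients of $X(h)$, and put
$$s_k:=\frac{e^{-b_k}}{n-k+1}\int L_ke^{(b_k-V_k)/2}\,\1\{V_i\ge b_i-1\text{ for }i\le k\}\,\psi^2\dd t.$$

\begin{lemma}\label{lem:conc}
For $m<k\le n$,
$$\E\Big[\sup_h\sum_{p\in\cP_k}\xi_p(h)^2+\sum_{p\in\cP_k}\frac{\E[X(\log p)\mid\HH_k]^2}p\,\Big|\,\HH_{k-1}\Big]\ll\E[s_k\mid\HH_{k-1}].$$
\end{lemma}
\begin{proof}
Put $\overline\Phi:=L_n\1\{V_i\ge b_i-1\text{ for }i\le n\}$. By \eqref{eq:surv} with the constant barrier $b_k-1$,
$$\E[\overline\Phi\mid\HH_k]\ll L_k\1\{V_i\ge b_i-1\text{ for }i\le k\}\,(2+V_k-b_k)(n-k+1)^{-1/2}.$$
Since $e^{-k}L_k=e^{-V_k}$, this gives $e^{-k}\int\E[\overline\Phi\mid\HH_k]^2\psi^2\dd t\ll s_k$. On the support of $\psi$ we have $|t|\le y_{k-1}^{1/2}$. So Lemma~\ref{lem:sieve} with $\Xi=\psi\,\E[\Phi\mid\HH_k]$ bounds the second sum.

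Multiply $L_k,\dots,L_n$ by $e^s$ in the definition of $\Phi$. For $|s|\le1$, the first two derivatives in $s$ of the result are $O(\overline\Phi)$. Let $\dot\Phi$ be the first derivative at $s=0$. For $p\in\cP_k$, setting $f(p)=\pm1$ amounts to taking $s=\log((1\pm\alpha_p)/(1+f(p)\alpha_p))$. By Taylor's formula,
$$\tfrac12\big(\Phi|_{f(p)=1}-\Phi|_{f(p)=-1}\big)=\alpha_p\dot\Phi+O(\overline\Phi/p).$$
Therefore
$$\xi_p(h)=r_p\int\E[\dot\Phi\mid\F_{p-}]\,\psi\cos(t\log p)\cos(th)\dd t+O\Big(\frac1p\int\E[\overline\Phi\mid\F_{p-}]\,|\psi|\dd t\Big).$$
The main term is covered by Lemma~\ref{lem:sieve} with $\Xi=\psi\,\E[\dot\Phi\mid\HH_k]$. For the remainder, use the inequalities of Cauchy--Schwarz and Jensen together with $y_{k-1}^{1/2}\sum_{p\in\cP_k}p^{-2}\ll e^{-k}$.
\end{proof}

\section{Proof of Propositions~\ref{prop:mass} and~\ref{prop:short}}\label{sec:mass}

In this section $\sigma\ge0$, $R\ge2$ and $m:=k_0(2R)$, so that $e^m\ll(\log R)^3$. We first show that
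\begin{equation}\label{eq:var}
\E\Big(\int_R^{2R}L_m\dd t-R\Big)^2\ll R(\log R)^{12}.
\end{equation}
We have $L_m(t)=\sum_df(d)\varrho_d\sum_{ab=d}(a/b)^{\ii t}$, where $d$ is squarefree, $P(d)\le y_m$ and $0<\varrho_d\le d^{-1/2}$. Let $\tau$ be the divisor function. By orthogonality, the Cauchy--Schwarz inequality and $2\tau(ab)\le\tau(a)^2+\tau(b)^2$, the left-hand side of \eqref{eq:var} is at most
$$\sum_{P(a)\le y_m}\frac{\tau(a)^2}a\sum_{b\ne a}\frac1b\min\Big(R,\frac2{|\log(a/b)|}\Big)^2\ll R\sum_{P(a)\le y_m}\frac{\tau(a)^2}a\ll Re^{4m}.$$

\subsection{An upper bound for the mass of a long interval}

\begin{proof}[Proof of Proposition~\ref{prop:mass}(c)]
Let $\sigma=0$ and let $R$ run over $2,4,8,\dots$. Let $\Omega'$ be the event of Lemma~\ref{lem:barrier}(a), intersected with the event that $\sup_k\int_0^{2R}L_k\dd t\le KR(\log R)^2$ for all $R$. By Doob's inequality, $\PP(\Omega')=1-O(1/K)$. Constants may now depend on $K$. We claim that
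\begin{equation}\label{eq:L2}
\E\Big[\1_{\Omega'}\Big(\int_R^{2R}L_n\dd t\Big)^2\Big]\ll\frac{(R\log R)^2}n,\qquad R\le n^{10}.
\end{equation}
Take $b_i=-\ell_R-1$ and $\psi=\1_{[R,2R]}$ in \eqref{eq:X}. On $\Omega'$ the integral in \eqref{eq:L2} equals $X(0)$. By \eqref{eq:surv},
$$\E[X(0)\mid\HH_m]\ll n^{-1/2}\int_R^{2R}L_m(2+\ell_R+V_m)^+\dd t\ll n^{-1/2}\int_R^{2R}(1+L_m\log R)\dd t,$$
and \eqref{eq:var} bounds the second moment of this as required. Next apply Lemma~\ref{lem:conc}, using the second part of \eqref{eq:green} for $k\le n/2$ and the first part for $k>n/2$. This gives
$$\E\big(X(0)-\E[X(0)\mid\HH_m]\big)^2\ll\sum_k\E s_k\ll Re^{\ell_R}m^3\Big(\frac1n+\frac{\ell_R\log n}{n^{3/2}}\Big)\ll\frac{(R\log R)^2}n,$$
and \eqref{eq:L2} follows.

For $h\le\Delta$ we have $1-\cos(th)\ll(h/\Delta)^{3/4}\min(|t\Delta|^2,|t\Delta|^{3/4})$. Use \eqref{eq:L2}, with $n+1$ in place of $n$, for $R\le n^{10}$, and the definition of $\Omega'$ for the remaining frequencies. We obtain
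$$\|Y_n\1_{\Omega'}\|_2\ll n\sum_R\min\big((R\Delta)^2,(R\Delta)^{3/4}\big)\frac{\log R}R+n^{3/2}\Delta^2+n^{3/2}\sum_{R>n^{10}}\frac{(\log R)^2}{R^{1/4}}.$$
The first term is $O(n\Delta\log n)=O(1)$, and the others tend to zero.
\end{proof}

\subsection{Lower bounds for the mass of a long interval}

\begin{lemma}\label{lem:low}
Let $R$ exceed an absolute constant and let $R\le n^2$. There is an event $\mathcal A$, with $\PP(\mathcal A^c)\ll_BR^{-B}$ for every $B$, such that for each $h\ge1/R$
\begin{equation}\label{eq:low1}
\PP\Big(\mathcal A\cap\Big\{\int_R^{2R}L_n(t)(1-\cos th)\dd t\le\frac{R^{0.9}}{n^{1/2}}\Big\}\Big)\le\exp(-R^{1/2}).
\end{equation}
Moreover, for an absolute $c>0$,
\begin{equation}\label{eq:low2}
\PP\Big\{\int_R^{2R}L_n\dd t\le\frac{cR\log R}{n^{1/2}}\Big\}\ll R^{-1/2}.
\end{equation}
\end{lemma}
\begin{proof}
Put $E:=\{t\in[R,2R]:|\log L_m(t)|\le\frac1{20}\log R\}$. By \eqref{eq:mom}, each $t\in[R,2R]$ lies outside $E$ with probability $O_B(R^{-B})$. Let $\mathcal A$ be the event that $E$ has measure at least $0.99R$. Let $\psi$ be $(1-\cos th)\1_E$ or $\1_E$, and put $\mathcal I:=\int L_m\psi\dd t$. In the first case $\mathcal I\gg R^{0.95}$ on $\mathcal A$, because $1-\cos th\gg1$ on half of $[R,2R]$. In the second case \eqref{eq:var} and $\E\int_{[R,2R]\setminus E}L_m\dd t\ll1$ show that $\mathcal I\ge R/2$ with probability $1-O(R^{-1/2})$. So it suffices to prove that, on $\{\mathcal I\ge R^{0.9}\}$,
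\begin{equation}\label{eq:low3}
\PP\Big\{\int L_n\psi\dd t\le\frac{c\,\mathcal I\log R}{n^{1/2}}\,\Big|\,\HH_m\Big\}\le\exp(-R^{1/2}).
\end{equation}

All expectations in the rest of the proof are conditional on $\HH_m$. In \eqref{eq:X} take $b_i=3\log i-\frac1{10}\log R$ for $i\ge m$ and $b_i=-\infty$ for $i<m$. For $t\in E$, the event in \eqref{eq:survlow} with $x=\frac1{20}\log R$ implies $V_i\ge b_i+\log i$ for $m\le i\le n$, and hence $\Phi=L_n$. Therefore
$$\mu:=\E X(0)\gg n^{-1/2}\mathcal I\log R.$$
On the other hand, $\E s_k\ll R^{1/10}k^{-3}\mathcal I/(n-k+1)$, so that $\sum_kk\,\E s_k\ll R^{1/10}\mathcal I/n\ll R^{-0.8}\mu^2$. For $y_m<p\le y_n$, put
$$z_p:=\int\Phi\psi\operatorname{artanh}\alpha_p\dd t=r_pX(\log p)+O(p^{-3/2}X(0)).$$
For $p\in\cP_k$, split $X(\log p)$ into $\E[X(\log p)\mid\HH_k]$ and the later martingale increments. Lemma~\ref{lem:conc} then gives $\sum_{p\in\cP_k}p^{-1}\E X(\log p)^2\ll\sum_{l\ge k}\E s_l$. Since $y_m\ge R$, we conclude that
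$$\operatorname{Var}X(0)+\E\sum_pz_p^2\ll R^{-0.8}\mu^2.$$
So the set $\mathcal Y$ of sign vectors $(f(p))_{y_m<p\le y_n}$ with $X(0)\ge\mu/2$ and $\|z\|_2\le CR^{-0.4}\mu$ has probability at least $1/2$, for a suitable $C$.

Let $\mathcal Z$ be the set of sign vectors with $\int L_n\psi\dd t\le\mu/4$. For $f\in\mathcal Y$ and $f'\in\mathcal Z$, we have $L_n[f']/L_n[f]=\exp\big(\sum_p(f'(p)-f(p))\operatorname{artanh}\alpha_p\big)$. From $L_n\ge\Phi$ and $e^x\ge1+x$ we get
$$\frac\mu4\ge\int\Phi[f]\,\psi\,\frac{L_n[f']}{L_n[f]}\dd t\ge\frac\mu2-2\sum_{p:\,f'(p)\ne f(p)}|z_p[f]|.$$
Thus the convex distance $d_c(f,\mathcal Z):=\sup_{\|a\|_2\le1}\min_{f'\in\mathcal Z}\sum_{f'(p)\ne f(p)}|a_p|$ is $\gg R^{0.4}$ on $\mathcal Y$. Talagrand's inequality \cite[Theorem~4.1.1]{Tal} states that $\PP(\mathcal Z)\,\PP\{d_c(\cdot,\mathcal Z)\ge s\}\le e^{-s^2/4}$ for product measures. Hence $\PP(\mathcal Z)\le2\exp(-c'R^{0.8})$, which proves \eqref{eq:low3}.
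\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:short}]
With probability tending to one, the event in \eqref{eq:low2} fails for every power of two $R\in[n^{1/2},n^2]$. If $h=j\Delta\le n^{-1/2}$, choose such an $R$ with $1\le Rh<2$. Then $1-\cos th\gg1$ on $[R,2R]$, and
$$\Lambda_n(0)-\Lambda_n(h)\gg n^{-1/2}R^{-1}\log R\gg jn^{-3/2}.$$
If $h>n^{-1/2}$, use \eqref{eq:low1} with $R=n^{1/2}$. It gives $\Lambda_n(0)-\Lambda_n(h)\gg n^{0.45-3/2}$. The exceptional probabilities for all these $h$ add up to at most $\PP(\mathcal A^c)+(h_*/\Delta)\exp(-n^{1/4})=o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mass}(b)]
Write $\eta=R^{-4}$, where $R\le n$ may be assumed large in terms of $B$. Put $k:=n-\lceil\log R\rceil$ and $\sigma:=\delta_k$, so that $\sigma T\gg R$. We have
$$\int_0^Tg^2\dd v\ge\int g_{y_n}^2e^{-2\sigma v}\dd v-e^{-2\sigma T}\int g_{y_n}^2\dd v.$$
By part (a), the subtracted term is $O(e^{-cR}R^{2B}Tn^{-1/2})$ with probability $1-O(R^{-B})$. By Plancherel's theorem and \eqref{eq:mom}, the first term is
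$$\gg R^{-2}e^k\int_R^{2R}L_k\Theta\dd t,\qquad\Theta(t):=\prod_{y_k<p\le y_n}|1+f(p)p^{-1/2-\sigma-\ii t}|^2.$$
The function $\Theta$ is independent of $\HH_k$, and $\E\Theta(t)^{-B}\ll_B1$ because $\sum_{p>y_k}p^{-1-2\sigma}\ll1$. By the inequalities of Jensen and Markov, $\int_R^{2R}L_k\Theta\dd t\ge R^{-1}\int_R^{2R}L_k\dd t$ with probability $1-O_B(R^{-B})$. Now apply \eqref{eq:low1} with $k$ in place of $n$ and $h=1$. The first term is then $\gg R^{-3.1}Tn^{-1/2}$, so $W_n>R^{-4}$ with probability $1-O_B(R^{-B})$.
\end{proof}

\section{Proof of Propositions~\ref{prop:long} and~\ref{prop:comp}}\label{sec:cov}

\subsection{A family of martingales}

For $|\operatorname{Re}z|\le\delta_1$ and real $h$, put
$$A_y(z,h):=\int g_y(v)g_y(v-h)e^{-zv}\dd v=\frac1{2\pi}\int G_y(z+\ii t)\overline{G_y(\ii t)}e^{\ii th}\dd t.$$
From $g_p(v)=g_{p-}(v)+f(p)p^{-1/2}g_{p-}(v-\log p)$ we obtain
\begin{equation}\label{eq:step}
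\frac{A_p(z,h)}{\Pi_p(z)}-\frac{A_{p-}(z,h)}{\Pi_{p-}(z)}=f(p)\,\frac{A_{p-}(z,h+\log p)+p^{-z}A_{p-}(z,h-\log p)}{p^{1/2}\,\Pi_p(z)}.
\end{equation}
The following $\HH_k$-measurable quantity controls these increments for all $h$ at once:
$$\gamma_k:=e^{-k}\int_{\operatorname{Re}z=\pm\delta_k}\frac{(1+|z|)^{1/10}}{|z|}\sup_h\Big(\sum_\pm\sum_{p\in\cP_k}\frac{|A_{p-}(z,h\pm\log p)|^2}p\Big)^{1/2}|\mathrm dz|.$$
The integral is taken over both lines.

\begin{lemma}\label{lem:gamma}
With probability $1-O(K^{-1/3})$,
\begin{equation}\label{eq:gamma}
\gamma_k\le Kn^{-3/2}(n+2-k)^8\quad\text{for }1\le k\le n+1.
\end{equation}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:sieve} to $\Xi(t)=G_{y_k}(z+\ii t)\overline{G_{y_k}(\ii t)}$. Here $\widehat\Xi_y=2\pi A_y(z,\cdot)\Pi_{y_k}(z)/\Pi_y(z)$, and the last ratio has modulus $\asymp1$ for $y_{k-1}\le y\le y_k$. Hence
$$\E[\gamma_k\mid\HH_{k-1}]\ll e^{-3k/2}\int\frac{(1+|z|)^{1/10}}{|z|}\Big(N_0+y_{k-1}^{-1/4}(N_0N_1)^{1/2}\Big)|\mathrm dz|.$$
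By \eqref{eq:mom}, $\E N_0^2\ll e^{Ck}(1+|z|)^{-2}$ and $\E N_1^2\ll e^{Ck}$. So the part containing $N_1$ has expectation $O(e^{-k})$.

With $G:=G_{y_{k-1}}$, \eqref{eq:mom} also gives $N_0^2\ll\int|G(z+\ii t)|^2|G(\ii t)|^2\dd t$. By Young's convolution inequality, the $L^6$ norm of $N_0$ on the line $\operatorname{Re}z=\pm\delta_k$ is $O(\|G(\pm\delta_k+\ii\cdot)\|_3\|G(\ii\cdot)\|_3)$. The kernel has $L^{6/5}$ norm $O(e^{k/6})$. So the remaining part is
$$\ll e^{-4k/3}\sum_\pm\|G(\pm\delta_k+\ii\cdot)\|_3\|G(\ii\cdot)\|_3.$$
By \eqref{eq:L3}, this is $O(\lambda^{2/3}k^{-3/2})$ with probability $1-O(\lambda^{-1/3})$. Markov's inequality gives $\PP\{\gamma_k>\lambda k^{-3/2}\}\ll\lambda^{-1/3}$. Take $\lambda=K(n+2-k)^6$, sum over $k$ and use $n\le k(n+2-k)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:comp}}

Put $\widehat\omega(z):=\int\omega(v)e^{zv}\dd v$. Then $\widehat\omega(0)=\log2$, and $\widehat\omega(z)\ll1/(T|z|)$ for $\operatorname{Re}z\le1/T$. Put $\Pi_\infty(z):=\zeta(1+z)/\zeta(2+2z)$. Let $\operatorname{Re}z=\pm\delta_k$ and $y_{k-1}\le y\le y_k$. Mertens' estimates give $|\Pi_y(z)|\asymp|\zeta(1+\delta_k+\ii\operatorname{Im}z)|$. The classical bounds for $\zeta$ and $1/\zeta$ near the line $\operatorname{Re}s=1$ (see \cite{MV}) then give
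\begin{equation}\label{eq:zeta}
\Pi_\infty(z)/\Pi_y(z)\ll(1+|z|)^{1/10}.
\end{equation}

By orthogonality, $\E[g(v)g(v-h)\mid\F_y]=\sum_dd^{-1}g_y(v-\log d)g_y(v-h-\log d)$, where $d$ runs over the squarefree integers with no prime factor up to $y$. Plancherel's theorem therefore gives, for $0<\delta\le\delta_1$,
$$\E\Big[\int g(v)g(v-h)\omega(v)\dd v\,\Big|\,\F_y\Big]=\frac1{2\pi\ii}\int_{\operatorname{Re}z=\delta}\widehat\omega(z)\Pi_\infty(z)\frac{A_y(z,h)}{\Pi_y(z)}\dd z.$$
For fixed $y$ and $h$ we have $A_y(z,h)=O(1/|z|)$, by bounded variation. So the integral converges absolutely, and the line may be moved to $\operatorname{Re}z=-\delta$. The residue at $z=0$ is $\kappa A_y(0,h)/\Pi_y(0)$. For $y\le y_n$ it equals $\kappa\,\E[\Lambda_n(h)\mid\F_y]$, by \eqref{eq:step}. Thus, for $y\le y_n$, the variable $\E[D\mid\F_y]$ is exactly the integral over $\operatorname{Re}z=-\delta$.

For $y=1$ we have $A_1(z,h)=e^{-h/2-zh}/(1+z)$, whence $\E D\ll1/T$. For $p\in\cP_k$, compute $d_p$ from \eqref{eq:step}, using the line $\operatorname{Re}z=-\delta_k$ if $k\le n$ and the line $\operatorname{Re}z=\delta_k$ if $k=n+1$. By \eqref{eq:zeta} and Minkowski's inequality,
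$$\Big(\sum_{p\in\cP_k}d_p^2\Big)^{1/2}\ll e^{k-n}\gamma_k.$$
Since $d_p=0$ for $p>y_{n+1}$, Lemma~\ref{lem:gamma} proves the first part of \eqref{eq:comp}.

We turn to the second part. For $v<u/2$, the variable $g(v-h)$ is $\F_{e^{u'/2}}$-measurable. Since $u/2\le u'$, the variable $g(v)$ is an affine function of the signs with $\log p>u'/2$. For these primes, therefore,
$$d_p=p^{-1/2}\int g(v-\log p)g(v-h)\omega(v)\dd v.$$
Put $g^{(1)}(v):=g(v-h)\omega(v)$ and $g^{(2)}(s):=g(u'-s)s^{-1}\1_{\{s>u'/2\}}$. By Lemma~\ref{lem:primes}, \eqref{eq:halasz} and Markov's inequality, with probability tending to one all pairs satisfy
$$\sum_pd_pa_p(u')=\iint g(v-s)g^{(1)}(v)g^{(2)}(s)\dd v\dd s+O(1/T).$$
All arguments of $g$ that occur are at most $3T/2$, so $g$ may be replaced by $g_{y_{n+1}}$. Then $g^{(1)}$ and $g^{(2)}$ are translates or reflections of $g_{y_{n+1}}$, multiplied by functions whose supremum and total variation are $O(1/T)$. By M.~Riesz's theorem on the Hilbert transform, multiplication by the indicator of a half-line is bounded for the $L^3$ norm of the Fourier transform. Plancherel's theorem and H\"older's inequality now bound the double integral by $O(T^{-2}\|G_{y_{n+1}}(\ii\cdot)\|_3^3)$. By \eqref{eq:L3}, this is at most $Kn^{-9/4}$ with probability $1-O(K^{-1/3})$.\qed

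\subsection{Proof of Proposition~\ref{prop:long}}

Fix $K$ so large that, with probability at least $1-\varepsilon/2$, the event $\cG_n$ of Lemma~\ref{lem:barrier}(b) holds for $\sigma=0$ and \eqref{eq:gamma} holds for $k\le n$. Constants may depend on $K$.

Given $h\in[h_*,T]$, let $j$ be the least power of two in $[2,n/2]$ with $h\ge Te^{-j/2}$. If there is none, put $j:=n-\lfloor n^{1/10}\rfloor$ and call this value \emph{exceptional}. In both cases $j\ll1+\log(T/h)$. Put $m:=n-j$. Then $e^m/h\le\epsilon_j$, where $\epsilon_j:=e^{-m}$ for the exceptional value and $\epsilon_j:=e^{-j/2}$ otherwise.

In \eqref{eq:X} take $b_i=b:=\frac32\log n+10\log j$ for $i\ge m$ and $b_i=-\infty$ for $i<m$. Take $\psi=w\1_E$, where $E:=\{n^{-3}\le|t|\le n^3\}$. Note that $\E\int_{E^c}L_kw\dd t\ll n^{-3}$ for every $k$. We write $\Lambda_n(h)=\Sigma_1+\Sigma_2+\Sigma_3+\Lambda_m(h)$, where
$$\Sigma_1:=\Lambda_n(h)-X(h),\quad\Sigma_2:=X(h)-\E[X(h)\mid\HH_m],\quad\Sigma_3:=\E[X(h)\mid\HH_m]-\Lambda_m(h).$$
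Suprema over $h$ below are taken over all $h$ belonging to a given $j$.

{\sc The mass removed by the barrier.} We have $0\le L_n-\Phi\le2L_n\sum_{k=m}^n\min(1,e^{2(b-V_k)})$. For $k\ge m$ we have $0\le b-\beta_k(t)\ll\log j+\log(2+|t|)$. For $t\in E$, apply Lemma~\ref{lem:ballot} with the barrier $\beta_i(t)$, using \eqref{eq:ballot} on $[0,k]$ and \eqref{eq:surv} on $[k,n]$. This gives
$$\E\big[\1_{\cG_n}L_n\min(1,e^{2(b-V_k)})\big]\ll\frac{k_0^3\,(\log j+\log(2+|t|))^5}{k^{3/2}(n-k+1)^{1/2}}.$$
The sum of $k^{-3/2}(n-k+1)^{-1/2}$ over $m\le k\le n$ is $O((mn)^{-1/2})=O(n^{-3/2}j^{0.95})$ for the exceptional $j$, and $O(n^{-3/2}j^{1/2})$ otherwise. Hence
\begin{equation}\label{eq:S1}
\E[\1_{\cG_n}\sup_h|\Sigma_1|]\ll n^{-3/2}j^{0.96}.
\end{equation}

{\sc The martingale part.} We have $s_k\le e^{-b/2}\int L_ke^{-V_k/2}w\dd t$. By Lemma~\ref{lem:conc} and \eqref{eq:three},
\begin{equation}\label{eq:S2}
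\E\Big[\1_{\cG_n}\sup_h\sum_{p>y_m}\xi_p(h)^2\Big]\ll\sum_{k=m+1}^n\E[\1_{\cG_{k-1}}s_k]\ll je^{-b/2}(j/n)^{9/4}=n^{-3}j^{-7/4}.
\end{equation}

{\sc The bias caused by the barrier.} Let $(S_i)$ be a centred Gaussian walk with $S_0=0$ and step variance $2$. Put $\Gamma_x:=\sum_{i=0}^je^{2(b-x-S_i)}$ and $\chi(x):=1-\E\vartheta(\Gamma_x)$. Since $\E e^{-S_i/2}=e^{i/4}$, Markov's inequality applied to $\Gamma_x^{1/4}$ gives
$$\chi(x)+|\chi'(x)|\ll\PP\{\Gamma_x\ge1/2\}\ll\min\big(1,e^{j/4+(b-x)/2}\big).$$
The factor $\vartheta$ in \eqref{eq:X} is a Lipschitz function of the path $(V_i)$ in the supremum norm. So \eqref{eq:couple} gives $\E[\Phi\mid\HH_m]=L_m(1-\chi(V_m)+O(e^{-m/2}))$ on $E$. Up to an error whose supremum over $h$ has expectation $O(n^{-3})$, we therefore have $\Sigma_3=-\int L_m\chi(V_m)w\cos(th)\dd t$. Integrating by parts and using $|w'|\ll w$, we bound this integral by a constant times
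$$\epsilon_j\int L_m(1+e^{-m}|V_m'|)\min\big(1,e^{j/4+(b-V_m)/2}\big)\,w\dd t.$$
For the exceptional $j$, the expectation of this is $O(e^{-m})$, by Lemma~\ref{lem:der} with $s=1$. Otherwise its expectation on $\cG_n$ is $O(e^{-j/4}e^{b/2}(j/n)^{9/4})$, by \eqref{eq:three}. In both cases
\begin{equation}\label{eq:S3}
\E[\1_{\cG_n}\sup_h|\Sigma_3|]\ll n^{-3/2}.
\end{equation}

{\sc The small primes.} For $r>0$, the product $g_y(v)g_y(v-r)$ vanishes for $v\le r/2$. Plancherel's theorem thus gives
$$A_y(0,r)=-\frac1{2\pi\ii}\int_{\operatorname{Re}z=-\delta_k}A_y(z,r)\,e^{zr/2}\,\frac{\dd z}z.$$
For $p\in\cP_k$, $k\le m$ and $r=h\pm\log p$, we have $r\ge h/2$ and $|e^{zr/2}|\ll e^k/h\le\epsilon_je^{k-m}$. By \eqref{eq:step} and \eqref{eq:gamma}, the squares of the martingale coefficients of $\Lambda_m(h)$ add up to
$$\ll\epsilon_j^2\sum_{k\le m}e^{2(k-m)}\gamma_k^2\ll\epsilon_j^2j^{16}n^{-3}\ll n^{-3}.$$
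Also $\E\Lambda_m(h)=e^{-h/2}\ll n^{-3/2}$.

{\sc Conclusion.} The sum of $j^{-0.02}$ over all values of $j$ that occur is $O(1)$. Apply Markov's inequality to \eqref{eq:S1}--\eqref{eq:S3}. We obtain $K'=K'(\varepsilon)$ and an event $\mathcal C_n\in\HH_n$ of probability at least $1-\varepsilon$ on which two bounds hold for every $h\in[h_*,T]$. First, $|\Sigma_1|+|\Sigma_3|\le K'j^{0.98}n^{-3/2}$. Second, the squares of the martingale coefficients of $\Sigma_2+\Lambda_m(h)$ add up to at most $K'n^{-3}$. By \eqref{eq:super},
$$\E\big[\1_{\mathcal C_n}\exp(\lambda n^{3/2}|\Lambda_n(h)|)\big]\ll_{\varepsilon,\lambda}\exp(\lambda K'j^{0.98})\ll_{\varepsilon,\lambda}(T/h)^{1/2},$$
because $j\ll1+\log(T/h)$. This proves Proposition~\ref{prop:long} and completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
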